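\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Long symbol-pair codes: lower bounds and optimal constructions for every pair distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-ary code of length $n$ and minimum pair distance $d$ has at most $q^{n-d+2}$ codewords.
For large fixed $d$, the known codes that meet this Singleton Bound have length $O(q)$.
We prove that for fixed $d$ and $n\leq q^{1+\varepsilon}$ there are codes with at least
$q^{n-d+2-d\varepsilon^2-o(1)}$ codewords as $q\to\infty$.
The loss in the exponent is quadratic in $\varepsilon$. The Gilbert--Varshamov Bound gives a linear loss,
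and in the Hamming metric a linear loss is unavoidable.
As a consequence, over every sufficiently large alphabet and for all lengths up to $q^{1+1/\sqrt d}$,
there are quasi-MDS symbol-pair codes, that is, codes whose pair distance $d$ is the largest that the Singleton Bound
allows for their length and size.
We also show that the lengths of two disjoint strings of consecutive zeros of a constacyclic code add up
in the pair metric, and we construct linear MDS symbol-pair codes for all $2\leq d\leq n\leq 2q+2$.
\end{abstract}

\section{Introduction}
Fix an {\it alphabet} $\Sigma$ with $q\geq2$ elements, and index the coordinates of $\Sigma^n$ by the integers modulo $n$.
The {\it pair distance} of $\mathbf a,\mathbf b\in\Sigma^n$ is
$$
d_p(\mathbf a,\mathbf b)=\big|\{i\,:\,(a_i,a_{i+1})\neq(b_i,b_{i+1})\}\big|.
$$
The {\it minimum pair distance} $d_p(\C)$ of a code $\C\subseteq\Sigma^n$ is the least pair distance between two
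distinct codewords. We call $\C$ {\it additive} if $\Sigma$ is a vector space over a prime field and $\C$ is a subgroup of $\Sigma^n$.

This metric is due to Cassuto and Blaum \cite{CB}. It models storage devices that read two adjacent symbols at a time,
and $\C$ corrects $\lfloor(d_p(\C)-1)/2\rfloor$ erroneous reads.
Chee {\it et al.} \cite{Chee} proved the Singleton Bound: if $2\leq d_p(\C)\leq n$, then
\begin{equation}\label{singleton}
|\C|\leq q^{n-d_p(\C)+2}.
\end{equation}
A code of pair distance $d$ that attains (\ref{singleton}) is an {\it MDS $(n,d)_q$-symbol-pair code}.
Since distances are integers, (\ref{singleton}) is equivalent to
\begin{equation}\label{rounded}
d_p(\C)\leq n-\big\lceil\log_q|\C|\big\rceil+2 .
\end{equation}
Borrowing the terminology of additive Hamming-metric codes \cite{BLP,BGMZ}, we call a code of pair distance $d$ that attains (\ref{rounded})
a {\it quasi-MDS $(n,d)_q$-symbol-pair code}. This happens exactly when $|\C|>q^{n-d+1}$.
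Like an MDS code, a quasi-MDS code has the largest pair distance among all codes of its length and size.
The two notions coincide when $|\C|$ is a power of $q$.

A central question is how long an optimal symbol-pair code can be, compared with the size of its alphabet.
For $d=5$ and $d=6$ there are MDS symbol-pair codes of length about $q^2$ \cite{Kai,Ding}.
Graphs of large girth give superlinear lengths when the dimension is bounded, so that $d$ is close to $n$ \cite{Chee}.
Chen, Lin and Liu \cite{CLL} gave conditions under which the pair distance of a constacyclic code exceeds its Hamming distance by two or three,
and obtained repeated-root cyclic MDS codes of length $3p$ over $\F_p$ with $d=7$ and $d=8$.
Many families with $d\leq12$ have followed; see \cite{MaLuo,QF,Zhao} and the table in \cite{He}.
By recent results of Zhao \cite{Zhao}, the repeated-root method ends there:
in odd characteristic $p$, such a code of dimension at least six and length greater than $2p$ has $d\leq12$.

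Much less is known for general $d$. Elliptic curves give MDS symbol-pair codes of all lengths up to about $q+2\sqrt q$ \cite{Ding}.
Interleaving covers even $d$ and even $n\leq2q+2$ \cite{Chee}, and matrix-product codes cover odd $d$ and even $n\leq2q$ \cite{Luo}.
To our knowledge, every published family of optimal symbol-pair codes with a fixed pair distance $d>12$ has length $O(q)$.

We prove two lower bounds and then apply them to construct optimal codes. The first bound, which is our main result, concerns the size of long codes.

\begin{Theorem}\label{size}
Let $q\geq2$, $0<\varepsilon\leq1$ and $4\leq d\leq n\leq q^{1+\varepsilon}$.
\begin{itemize}
\item[$(1)$] There is a $q$-ary code $\C$ of length $n$ with $d_p(\C)\geq d$ and $|\C|\geq q^{n-d+2-\delta}$, where
$$
\delta=\frac{d\varepsilon^2}{1+\varepsilon}+\frac{5d}{\log_2q}.
$$
\item[$(2)$] If $q=p^m$ with $p$ prime, there is an additive $q$-ary code $\C$ of length $n$ with $d_p(\C)\geq d$ and $|\C|\geq q^{n-d+2-\delta}$, where
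$$
\delta=\frac{d\varepsilon^2}{1+\varepsilon}+\frac{d\varepsilon+1}{m}+\frac{7\sqrt d}{\log_2q}.
$$
\end{itemize}
\end{Theorem}

The second bound concerns the pair distance of constacyclic codes. For nonzero $\alpha,\sigma$ in the algebraic closure of $\F_q$,
we call a set $\{\alpha,\alpha\sigma,\dots,\alpha\sigma^{a-1}\}$ of $a\geq1$ distinct elements
a {\it $\sigma$-string} of length $a$ starting at $\alpha$.

\begin{Theorem}\label{strings}
Let $\C$ be a nonzero constacyclic code of length $n$ over $\F_q$ with $\gcd(n,q)=1$, and let $\sigma$ be a primitive $n$th root of unity.
If the generator polynomial of $\C$ vanishes on two disjoint $\sigma$-strings of lengths $a$ and $b$, then
$$
d_p(\C)\geq\min\{n,\ a+b+2\}.
$$
If it has no other roots and $\dim\C\geq2$, then $\C$ is an MDS symbol-pair code.
\end{Theorem}

Our optimal codes are as follows.

\begin{Theorem}\label{optimal}
Let $d$ and $n$ be integers with $2\leq d\leq n$.
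\begin{itemize}
\item[$(1)$] Let $d\geq4$ and $n\leq q^{1+1/\sqrt d}$. If $q$ is any integer with $\log_2q\geq8d^{3/2}$, there exists a quasi-MDS $(n,d)_q$-symbol-pair code.
If $q=p^m$ with $p$ prime and $m\geq13d$, there exists an additive one.
\item[$(2)$] If $q$ is any power of $2$ and $n\leq q^{1+1/(8\sqrt d)}$, there exists an additive quasi-MDS $(n,d)_q$-symbol-pair code.
\item[$(3)$] If $q$ is a prime power and $n\leq2q+2$, there exists a linear MDS $(n,d)_q$-symbol-pair code.
\item[$(4)$] If $q$ is an odd prime power, $4\leq d\leq2q+2$ and $d\equiv(q-1)/2\pmod2$, there exists a cyclic MDS $(2q+2,d)_q$-symbol-pair code.
\end{itemize}
\end{Theorem}

To put Theorem \ref{size} in context, fix $d$ and $\varepsilon$, set $\tau=\lfloor(d-1)/2\rfloor$ and $n=\lfloor q^{1+\varepsilon}\rfloor$, and let $q\to\infty$.
A ball of pair radius $d-1$ has $\Theta(n^\tau q^{d-1-\tau})$ elements, so the Gilbert--Varshamov Bound for the pair metric \cite{CB,CL}
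gives $\delta=1+\tau\varepsilon+o(1)$. Even after an improvement by a fixed power of $n$, this would keep $\delta$ bounded only for $\varepsilon=O(1/d)$.
Theorem \ref{size} replaces $\tau\varepsilon$ by $d\varepsilon^2$, and thereby reaches $\varepsilon=1/\sqrt d$.

Nothing similar holds in the Hamming metric. If a code of the same length has Hamming distance $d$ and size $q^{n-d+1-\delta}$,
the Sphere Packing Bound gives $q^{d-1+\delta}\geq\binom n\tau(q-1)^\tau$, whence $\delta\geq\tau\varepsilon-1-o(1)$.
Hamming-metric quasi-MDS codes, linear or not, therefore have length at most $q^{1+2/\tau+o(1)}$.
For large $d$, the codes in Theorem \ref{optimal}(1) are longer than this by a power of $q$.

Theorem \ref{strings} also has no Hamming-metric counterpart: the BCH Bound uses a single string, whereas here the two lengths add
wherever the strings lie. Theorem \ref{optimal}(3) supplies the odd lengths, and the length $2q+2$ for odd $d$,
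that the general constructions of \cite{Chee,Luo} leave out. We need all of these cases to prove part (2) without a lower bound on $q$.

Two limitations should be noted. The codes in parts (1) and (2) of Theorem \ref{optimal} come from a probabilistic argument, and
they need not be $\F_q$-linear or attain (\ref{singleton}) exactly. We do not know whether MDS codes reach the length $q^{1+1/\sqrt d}$ for large $d$,
or whether $1/\sqrt d$ can be replaced by a positive constant.

Section \ref{preliminaries} collects the tools. Section \ref{proof-bounds} proves the two lower bounds and gives examples,
and Section \ref{proof-optimal} proves Theorem \ref{optimal}.

\section{Preliminaries}\label{preliminaries}
For a word $\mathbf x$ of length $n$ over a field, let $w_H(\mathbf x)$ be its Hamming weight and let $w_p(\mathbf x)=d_p(\mathbf x,\mathbf 0)$ be its pair weight.
Then $d_p(\mathbf a,\mathbf b)=w_p(\mathbf a-\mathbf b)$.
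A {\it run} of a proper subset $S\subset\mathbb Z_n$ is a maximal set of cyclically consecutive elements of $S$.
A run of length $L$ meets $L+1$ pairs $\{i,i+1\}$, and no pair meets two runs.
Hence, if the support of $\mathbf x$ is a proper subset of $\mathbb Z_n$ with $s$ runs, then
\begin{equation}\label{runs}
w_p(\mathbf x)=w_H(\mathbf x)+s
\end{equation}
(see \cite{CB}). A word of full support has pair weight $n$. In particular, $w_p(\mathbf x)\geq\min\{n,w_H(\mathbf x)+1\}$ for $\mathbf x\neq\mathbf 0$.

A {\it $\lambda$-constacyclic code}, where $\lambda\in\F_q^*$, is an ideal of $\F_q[x]/\langle x^n-\lambda\rangle$.
Its codewords are the polynomials $c(x)=\sum_{i<n}c_ix^i$ divisible by the {\it generator polynomial} $g(x)$, a divisor of $x^n-\lambda$,
and its dimension is $n-\deg g$. Multiplication by $x$ rotates supports and so preserves pair weights.

We shall often use the following consequence of the Vandermonde determinant.
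If $z_1,\dots,z_N$ are distinct and a nonzero vector $\mathbf u$ satisfies $\sum_iu_iz_i^k=0$ for $0\leq k<\rho$, then $w_H(\mathbf u)\geq\rho+1$.
Here $0^0=1$. The next lemma is a form of the Lov\'asz Local Lemma.

\begin{lem}\label{LLL}
Let $X_i$ $(i\in\mathbb Z_n)$ be independent random variables, and let $\mathcal S$ be a family of nonempty subsets of $\mathbb Z_n$, each of size at most $d$.
For $S\in\mathcal S$, let $E_S$ be an event determined by $(X_i)_{i\in S}$.
If $\sum_{S\ni i}\Pr(E_S)\leq1/(4d)$ for every $i$, then with positive probability no $E_S$ occurs.
\end{lem}
\begin{proof}
By the general Local Lemma \cite[Lemma 5.1.1]{AS}, it suffices to find $y_S\in[0,1)$ such that
$\Pr(E_S)\leq y_S\prod(1-y_{S'})$ for each $S$, where the product runs over the sets $S'\neq S$ that meet $S$.
Take $y_S=2\Pr(E_S)$. The product is then at least $1-2d/(4d)=1/2$.
\end{proof}

We also need the classical criterion of Casorati. Its determinant is known in coding theory as the folded Wronskian \cite{GK}.

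\begin{lem}\label{casorati}
Let $F$ be a field and let $\sigma\in F^*$ have order $h$. If $f_1,\dots,f_t\in F(x)$ are linearly independent over $F(x^h)$, then
$\det\big(f_j(\sigma^ix)\big)_{0\leq i<t,\,1\leq j\leq t}\neq0$.
\end{lem}
\begin{proof}
The automorphism $\theta:f(x)\mapsto f(\sigma x)$ has fixed field $F(x^h)$.
If the determinant is zero, some row lies in the $F(x)$-span $V$ of the preceding rows.
Then $V$ is a proper $\theta$-stable subspace of $F(x)^t$ containing $(f_1,\dots,f_t)$, so $V^\perp$ is nonzero and $\theta$-stable.
Choose a nonzero $\mathbf v\in V^\perp$ of minimal support with one entry equal to $1$.
As $\theta\mathbf v-\mathbf v$ has smaller support, it is zero. Thus $\mathbf v$ is a linear relation among the $f_j$ over $F(x^h)$.
\end{proof}

\section{Proofs of Theorems \ref{size} and \ref{strings}}\label{proof-bounds}
We first describe the idea behind Theorem \ref{size}. When $n=q^{1+\varepsilon}$, about $q^{d-1+\varepsilon s}$ words have pair weight less than $d$ and exactly $s$ runs.
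The Gilbert--Varshamov count is therefore dominated by the words with many runs. By (\ref{runs}), however, these are precisely the words of small Hamming weight.
A Reed--Solomon code over a field of size about $n$, with about $d/(1+\varepsilon)$ checks, costs about $d$ symbols of redundancy and
excludes all such words with more than about $\varepsilon d$ runs. Its column multipliers are still free, and we choose them at random to exclude the other words.
The same checks serve both purposes, and the loss is only a factor of about $(q^\varepsilon)^{\varepsilon d}$.

The separate ingredients are familiar. Restricting a Reed--Solomon code to a subspace of its alphabet goes back to Hattori, McEliece and Solomon \cite{HMS},
and averaging over column multipliers is how one shows that alternant codes meet the Gilbert--Varshamov Bound \cite[Chapter 12]{MS}.

\begin{lem}\label{main}
Let $\varepsilon>0$ and $4\leq d\leq n\leq q^{1+\varepsilon}$. Let $Q\geq n$ be a power of a prime $p$, and let $\Sigma\subseteq\F_Q$ satisfy
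$|\Sigma|=q$ and $|\Sigma-\Sigma|\leq\Delta$. Suppose that integers $0\leq\rho\leq d-3$ and $t\geq0$ satisfy
\begin{equation}\label{K}
Q^\rho p^t\geq K:=12\,d^2e^{2\sqrt d}\,\Delta^{d-2}\,q^{\varepsilon J},\qquad\hbox{where }J=d-3-\rho .
\end{equation}
Then there is a code $\C\subseteq\Sigma^n$ of size at least $q^n/(Q^\rho p^t)$ in which distinct codewords have pair distance at least $d$.
If $\Sigma$ is an additive subgroup of $\F_Q$, then $\C$ can be taken additive.
\end{lem}
\begin{proof}
Fix distinct elements $z_i\in\F_Q$ for $i\in\mathbb Z_n$. For each $i$, choose an element $\gamma_i\in\F_Q^*$ and an $\F_p$-linear map $T_i:\F_Q\to\F_p^t$,
all uniformly and independently. Define an additive map $\varphi:\F_Q^n\to\F_Q^\rho\times\F_p^t$ by
$$
\varphi(\mathbf x)=\Big(\big(\textstyle\sum_i\gamma_ix_iz_i^k\big)_{0\leq k<\rho},\ \sum_iT_i(x_i)\Big).
$$
We claim that, for some choice, $\varphi(\mathbf x)\neq0$ for every nonzero $\mathbf x\in(\Sigma-\Sigma)^n$ with $w_p(\mathbf x)\leq d-1$.
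A largest fiber of $\varphi$ on $\Sigma^n$ is then the required code. When $\Sigma$ is a subgroup, the kernel is such a fiber.
We prove the claim in three steps.

Step 1. {\it The supports that matter.}
Let $\mathbf x\neq\mathbf0$ have support $S$ and $w_p(\mathbf x)\leq d-1$. Since $d\leq n$, the set $S$ is proper. Write $k+1$ for its number of runs.
By (\ref{runs}), $|S|\leq d-2-k$. If $|S|\leq\rho$, then $\varphi(\mathbf x)\neq0$ for every choice of the multipliers.
It therefore suffices to consider the family $\mathcal S$ of sets $S$ that have $k+1$ runs, for some $k\geq0$, and satisfy
$$
\rho+1\leq|S|\leq d-2-k .
$$
Every such set has $k\leq J$. For $S\in\mathcal S$, let $E_S$ be the event that $\varphi(\mathbf x)=0$ for some $\mathbf x\in(\Sigma-\Sigma)^n$ whose support is exactly $S$.
This event is determined by the pairs $(\gamma_i,T_i)$ with $i\in S$.

Step 2. {\it The probability of $E_S$.}
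Fix $\mathbf x$ with support $S\in\mathcal S$, and fix $\rho$ positions of $S$.
Given the multipliers at the other positions, at most one choice of the multipliers at these $\rho$ positions makes the first component of $\varphi(\mathbf x)$ vanish,
because a Vandermonde matrix is invertible. The second component is uniform on $\F_p^t$ and independent of the first.
Since $\rho\leq Q-1$, we have $(Q/(Q-1))^\rho<3$, and so
$$
\Pr\big(\varphi(\mathbf x)=0\big)\leq\frac1{(Q-1)^\rho p^t}\leq\frac3K .
$$
Consequently $\Pr(E_S)\leq3(\Delta-1)^{|S|}/K$.

Step 3. {\it The sum over the sets through one position.}
Fix $i\in\mathbb Z_n$. A set $S\ni i$ of size $L\leq d$ with $k+1$ runs is determined by three pieces of data:
the place of $i$ within its run, the set of starting points of the other $k$ runs, and the list of run lengths in cyclic order beginning with the run of $i$.
The number of such sets is thus at most
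$$
d\binom nk\binom{L-1}k\leq d\,\frac{(nd)^k}{k!^2}.
$$
By the binomial theorem, $\sum_{L=0}^{d-2-k}(\Delta-1)^L\leq\Delta^{d-2-k}$. Also $n/\Delta\leq q^\varepsilon$, because $\Delta\geq q$. Hence
$$
\sum_{S\ni i}\Pr(E_S)\leq\frac{3d\,\Delta^{d-2}}K\sum_{k=0}^J\Big(\frac n\Delta\Big)^k\frac{d^k}{k!^2}
\leq\frac{3d\,\Delta^{d-2}q^{\varepsilon J}}K\Big(\sum_{k\geq0}\frac{d^{k/2}}{k!}\Big)^2=\frac1{4d}.
$$
By Lemma \ref{LLL}, there is a choice for which no $E_S$ occurs. This proves the claim.
\end{proof}

\noindent{\bf Proof of Theorem \ref{size}.}
$(1).$ Put $\rho=\lfloor(d-2)/(1+\varepsilon)\rfloor$. Since $d\geq4$ and $0<\varepsilon\leq1$, we have $1\leq\rho\leq d-3$. Moreover,
$$
J=d-3-\rho<d-2-\frac{d-2}{1+\varepsilon}<\frac{d\varepsilon}{1+\varepsilon}.
$$
Let $\Delta=2q$ and define $K$ as in (\ref{K}). By Bertrand's postulate there is a prime $Q$ with $K^{1/\rho}\leq Q\leq2K^{1/\rho}$.
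As $K\geq q^{d-2}$, this prime satisfies $Q\geq q^{1+\varepsilon}\geq\max\{n,q\}$.
We may therefore apply Lemma \ref{main} with $\Sigma=\{0,1,\dots,q-1\}\subseteq\F_Q$ and $t=0$. It gives a code of size at least $q^n/Q^\rho$, and
$$
Q^\rho\leq2^{d-3}K=\tfrac38\,d^2e^{2\sqrt d}\,4^d\,q^{d-2+\varepsilon J}\leq2^{5d}\,q^{d-2+\varepsilon J}.
$$
In the last step we used $d^2\leq2^d$ and $e^{2\sqrt d}\leq4^d$, which hold for $d\geq4$. This proves $(1)$.

$(2).$ Let $m'=\lceil(1+\varepsilon)m\rceil$ and $Q=p^{m'}$, so that $Q\geq n$. Take for $\Sigma$ an $m$-dimensional $\F_p$-subspace of $\F_Q$, and let $\Delta=q$.
Put $\rho=\lfloor(d-2)m/m'\rfloor$. Since $m'>m$, we have $0\leq\rho\leq d-3$ and
$$
J<(d-2)\,\frac{m'-m}{m'}<\frac{d(\varepsilon m+1)}{(1+\varepsilon)m}<\frac{d\varepsilon}{1+\varepsilon}+\frac dm .
$$
Note that $Q^\rho\leq q^{d-2}<K$. The least $t$ satisfying (\ref{K}) therefore has $Q^\rho p^t<pK$.
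The function $\log_2(12d^2)/\sqrt d$ is decreasing for $d\geq4$ and is less than $4$ at $d=4$. As $2\log_2e<3$, we obtain $12d^2e^{2\sqrt d}\leq2^{7\sqrt d}$. Thus
$$
\log_q(Q^\rho p^t)<\frac1m+\frac{7\sqrt d}{\log_2q}+d-2+\varepsilon J\leq d-2+\delta ,
$$
and Lemma \ref{main} completes the proof.
\qed

\medskip
For particular parameters it is better to apply Lemma \ref{main} directly.

\begin{Example}\rm
Let $q=2^{64}$, $d=32$ and $Q=q^{1+\varepsilon}=2^{75}$, and let $\Sigma$ be a subspace. With $\rho=26$ we have $J=3$ and
$K<2^{30}\cdot2^{1920}\cdot2^{33}=2^{1983}$, so $t=33$ satisfies (\ref{K}).
Since $2^{1983}<q^{31}$, there is an additive quasi-MDS $(n,32)_q$-symbol-pair code for every $32\leq n\leq2048q$.
Interleaving reaches only $n=2q+2$.
\end{Example}

Theorem \ref{strings} rests on the next lemma, in which we take the folded Wronskian of the runs of a single codeword.
Wronskians of the summands of a polynomial are a standard way to bound its vanishing, as in the proof of Haj\'os' lemma in \cite{CGKPS}.
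A $2\times2$ determinant of a similar kind is applied to codes of length $2p$ in \cite[Lemma 3.6]{Zhao}.

\begin{lem}\label{two}
Let $F$ be an algebraically closed field and let $\sigma\in F^*$ have order $h$. Let $c(x)\in F[x]$ be a word of length $n$ whose last coordinate is zero.
Suppose that $c(x)$ vanishes on two disjoint $\sigma$-strings, of lengths $a$ and $b$, starting at $\alpha$ and $\beta$.
If neither $x^h-\alpha^h$ nor $x^h-\beta^h$ divides $c(x)$, then $w_p(c)\geq a+b+2$.
\end{lem}
\begin{proof}
Write $c=f_1+\dots+f_s$, where $f_j$ consists of the terms in one run of the support, and let $L_j$ be the length of that run.
No run wraps around, so $f_j$ is a power of $x$ times a polynomial of degree $L_j-1$.
Renumber so that $f_1,\dots,f_t$ is a basis of the $F(x^h)$-span of $f_1,\dots,f_s$. By Lemma \ref{casorati},
$$
W(x)=\det\big(f_j(\sigma^ix)\big)_{0\leq i<t,\,1\leq j\leq t}
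$$
is nonzero. Taking the power of $x$ out of each column shows that $W$ has at most $\sum_{j\leq t}(L_j-1)$ nonzero roots.

Expressing $c$ in the chosen basis and clearing denominators, we find polynomials $u_0,\dots,u_t$ over $F$, with no common root, such that
\begin{equation}\label{relation}
u_0(x^h)\,c(x)=\sum_{j=1}^tu_j(x^h)f_j(x).
\end{equation}
Put $\mu=\alpha^h$. If $u_1(\mu)=\dots=u_t(\mu)=0$, then $u_0(\mu)\neq0$, and reducing (\ref{relation}) modulo $x^h-\mu$ shows that $x^h-\mu$ divides $c$.
This is excluded, so the vector $(u_1(\mu),\dots,u_t(\mu))$ is nonzero. Evaluating (\ref{relation}) on the first string gives
$$
\sum_{j=1}^tu_j(\mu)f_j(\sigma^i\cdot\alpha\sigma^k)=0\qquad\hbox{for }0\leq i<t\hbox{ and }0\leq k\leq a-t .
$$
Hence $W(\alpha\sigma^k)=0$ for $0\leq k\leq a-t$, and $W$ has at least $a-t+1$ roots in the first string.
In the same way it has at least $b-t+1$ roots in the second. The strings are disjoint, so $\sum_{j\leq t}(L_j-1)\geq a+b-2t+2$.
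Now (\ref{runs}) yields $w_p(c)\geq\sum_{j\leq t}(L_j+1)\geq a+b+2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{strings}.}
Let $c(x)$ be a nonzero codeword with $w_p(c)<n$. It has a zero coordinate, which after a constacyclic shift is the last one.
No polynomial of degree $n$ divides $c(x)$, so Lemma \ref{two} applies with $h=n$ and gives $w_p(c)\geq a+b+2$.
If the generator polynomial has degree $a+b\leq n-2$, this forces equality in (\ref{singleton}).
\qed

\begin{Example}\rm
The cyclic code of length $24$ over $\F_5$ with defining set $\mathbb Z_{24}\setminus\{0,19,23\}$ is considered in \cite{CLL}, where the general bounds give $d_p\geq22$.
Its defining set is $\{1,\dots,18\}\cup\{20,21,22\}$, so Theorem \ref{strings} gives the true value $23$.
Likewise, the defining set $\{0,1\}\cup\{q,q+1\}$ immediately gives the MDS $(n,6)_q$-symbol-pair codes of \cite{CLL}, where $n\geq q+4$ divides $q^2-1$.
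\end{Example}

Lemma \ref{two} also applies when $\sigma$ is not a primitive $n$th root of unity.

\begin{Corollary}\label{half}
Let $\C$ be a nonzero constacyclic code of length $n=2h$ over $\F_q$ with $\gcd(n,q)=1$, and let $\sigma$ have order $h\geq2$.
Suppose that the generator polynomial vanishes on $\sigma$-strings of lengths $a$ and $b$ starting at $\alpha$ and $\beta$, where $\alpha^h\neq\beta^h$ and $|a-b|\leq2$.
Then $d_p(\C)\geq\min\{n,a+b+2\}$.
\end{Corollary}
\begin{proof}
The two strings are disjoint because $\alpha^h\neq\beta^h$. As before, it is enough to consider a nonzero codeword $c$ with last coordinate zero.
By Lemma \ref{two} and symmetry, we may assume that $c(x)=(x^h-\alpha^h)v(x)$ with $\deg v<h$.
Then $v$ vanishes on the second string, so $w_H(v)\geq b+1$. The support of $c$ is that of the length-$h$ word $v$, repeated twice. Therefore
$w_p(c)=2w_p(v)\geq\min\{n,2b+4\}$, and $2b+4\geq a+b+2$.
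\end{proof}

\section{Proof of Theorem \ref{optimal}}\label{proof-optimal}
By (\ref{singleton}), a code with $d_p(\C)\geq d$ and $|\C|>q^{n-d+1}$ has pair distance exactly $d$ and is quasi-MDS.
Similarly, a linear code with $d_p(\C)\geq d$ that is defined by $d-2$ linear equations is an MDS $(n,d)_q$-symbol-pair code.
For $d=2$ and $d=3$, the whole space and the parity-check code are MDS at every length $n\geq d$. We assume from now on that $d\geq4$.

\medskip
\noindent{\bf Proof of Theorem \ref{optimal}.}
$(1).$ Apply Theorem \ref{size} with $\varepsilon=1/\sqrt d$. We must check that $\delta<1$. Here
$$
\frac{d\varepsilon^2}{1+\varepsilon}=1-\frac1{\sqrt d+1}.
$$
In Theorem \ref{size}(1) it therefore suffices that $\log_2q>5d(\sqrt d+1)$, which follows from $\log_2q\geq8d^{3/2}$.
In Theorem \ref{size}(2) we have $\log_2q\geq m$, so it suffices that $m>(8\sqrt d+1)(\sqrt d+1)$. This follows from $m\geq13d$.

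$(2).$ Let $q=2^m$ and $\varepsilon=1/(8\sqrt d)$. If $n\leq2q+2$, we use part $(3)$, which is proved independently below.
Otherwise $q^\varepsilon>2$, that is, $m>8\sqrt d$. Theorem \ref{size}(2) then holds with
$$
\delta<\frac1{64}+\Big(\frac1{64}+\frac1{8\sqrt d}\Big)+\frac78\leq\frac{31}{32}.
$$

$(3).$ We interleave two Reed--Solomon codes, as in \cite{CB,Chee}, and join them through at most two extra coordinates.

Case 1: $d=2\rho+2$. Let $N=\lceil n/2\rceil$, so that $\rho+1\leq N\leq q+1$. Let $\mathcal M$ be an $[N,N-\rho,\rho+1]$ Reed--Solomon code, doubly extended if $N=q+1$.
If $n$ is even, take the words
$$
(u_1,v_1,\dots,u_N,v_N),\qquad\mathbf u,\mathbf v\in\mathcal M .
$$
If $n$ is odd, take the words
$$
(u_1,v_1,\dots,u_{N-1},v_{N-1},y),\qquad\mathbf u,\mathbf v\in\mathcal M,\quad u_N=v_N=y .
$$
Either code is defined by $2\rho$ equations. If $\mathbf u$ and $\mathbf v$ are both nonzero, the word has Hamming weight at least $2\rho+1$, and hence pair weight at least $d$.
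If exactly one is nonzero, then $y=0$ in the odd case. The word then has at least $\rho+1$ nonzero entries, no two of them adjacent, so again its pair weight is at least $d$.

Case 2: $d=2\rho+3$. Write $n=2N+1$ or $n=2N+2$, so that $\rho+1\leq N\leq q$.
Fix distinct $a_1,\dots,a_N\in\F_q$ and put $P_k(\mathbf u)=\sum_iu_ia_i^k$.
For even $n$, take the words $\mathbf c=(u_1,v_1,\dots,u_N,v_N,y,z)$ satisfying
\begin{gather*}
P_k(\mathbf u)=P_k(\mathbf v)=0\quad(0\leq k\leq\rho-2),\qquad P_{\rho-1}(\mathbf u)=P_{\rho-1}(\mathbf v)=y,\\
z=y+P_\rho(\mathbf u)-P_\rho(\mathbf v).
\end{gather*}
For odd $n$, set $y=0$ and omit that coordinate. In both cases there are $2\rho+1=d-2$ equations. Let $\mathbf c$ be a nonzero solution.

Suppose first that $y=0$. Each of $\mathbf u,\mathbf v$ is zero or has weight at least $\rho+1$, and they are not both zero.
If both are nonzero, then $w_H(\mathbf c)\geq d-1$ and so $w_p(\mathbf c)\geq d$. Assume that exactly one is nonzero.
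If $z=0$, then $P_\rho$ also vanishes on that vector. Thus $\mathbf c$ has at least $\rho+2$ isolated nonzero entries and $w_p(\mathbf c)\geq2\rho+4$.
If $z\neq0$, then $w_H(\mathbf c)\geq\rho+2$ and at most one pair of nonzero entries is adjacent. There are at least $\rho+1$ runs, and (\ref{runs}) gives $w_p(\mathbf c)\geq d$.

Now suppose that $y\neq0$ and $w_p(\mathbf c)<d$. Both $\mathbf u$ and $\mathbf v$ have weight at least $\rho$, so $w_H(\mathbf c)\geq d-2$.
By (\ref{runs}), both weights equal $\rho$, we have $z=0$, and the support of $\mathbf c$ is a single run.
This run ends at $y$, so $\mathbf u$ and $\mathbf v$ are supported on their last $\rho$ positions.
Since $P_k(\mathbf u-\mathbf v)=0$ for $0\leq k<\rho$, it follows that $\mathbf u=\mathbf v$. The last equation then gives $z=y\neq0$, a contradiction.

$(4).$ Let $\zeta\in\F_{q^2}$ have order $2q+2$. Put $h=q+1$, $\sigma=\zeta^2$ and $\iota=\zeta^{(q+1)/2}$.
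Then $\zeta^q=-\zeta^{-1}$, $\iota^2=-1$ and $\iota^q=(-1)^{(q-1)/2}\iota$.

We choose integers $1\leq a,b\leq q$ with $a+b=d-2$ and $|a-b|\leq2$, such that $a$ is odd and $b\equiv(q+1)/2\pmod2$.
If $q\equiv3\pmod4$, then $d-2$ is odd and we take two consecutive integers.
If $q\equiv1\pmod4$, we take $a=b=(d-2)/2$ when this number is odd, and $(d-2)/2\pm1$ otherwise. Consider the $\sigma$-strings
$$
A=\big\{\sigma^i:|i|\leq(a-1)/2\big\},\qquad
B=\big\{\iota\zeta^j:|j|\leq b-1,\ j\equiv b-1\ (\mathrm{mod}\ 2)\big\},
$$
of lengths $a$ and $b$. Every exponent $j$ occurring in $B$ is congruent to $(q-1)/2$ modulo $2$. Hence
$$
(\sigma^i)^q=\sigma^{-i},\qquad(\iota\zeta^j)^q=\iota\zeta^{-j},\qquad(\sigma^i)^h=1,\qquad(\iota\zeta^j)^h=-1 .
$$
It follows that $g(x)=\prod_{\xi\in A\cup B}(x-\xi)$ is a divisor of $x^{2q+2}-1$ in $\F_q[x]$ of degree $d-2$.
By Corollary \ref{half}, the cyclic code generated by $g(x)$ has pair distance at least $d$, so it is MDS.
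\qed

\end{document}
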